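\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\dist}{dist}

\title[Radial projections from non-degenerate sets of centres]{Sharp bounds for radial projections from non-degenerate sets of centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

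\begin{abstract}
It is known that if $X,Y\subseteq\R^2$ are Borel sets of Hausdorff dimensions $s>0$ and $t$, and $X$ lies on no line, then the radial projections of $Y$ satisfy $\sup_{x\in X}\dim_H(\pi_xY)\ge\min\{t,(s+t)/2,1\}$. We study how much this improves in $\R^n$ when $X$ does not concentrate near $(m-1)$-planes, a problem raised by Bright, Ren and Wang. We prove that if $s\le m$ and $X$ lies in no $m$-plane, then
\[
\sup_{x\in X}\dim_H(\pi_xY)\ge t-\max\Big\{0,\ \frac{t-s}{m-\ceil{s}+2},\ \frac{t-\ceil{s}}{m-\ceil{s}+1}\Big\}.
\]
The same holds if $X$ lies in an $m$-plane and $Y$ has dimension $t$ outside it. Together with the trivial bound $t-1$, this is sharp in this class of pairs for all $n,m,s,t$.
\end{abstract}

\maketitle

\section{Introduction}

For $x\in\R^n$, let $\pi_x(y)=(y-x)/|y-x|$ be the radial projection with centre $x$, and write $\pi_xY$ for $\pi_x(Y\setminus\{x\})$. Given a set $X$ of centres, one would like to find a point of $X$ from which $Y$ looks large. After work of Orponen \cite{Or}, Orponen, Shmerkin and Wang \cite{OSW} proved that for planar Borel sets, with $X$ not on a line,
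\[
\sup_{x\in X}\dim_H(\pi_xY)\ge\min\{\dim_H(X),\dim_H(Y),1\}.
\]
Cs\"ornyei and Stull strengthened this by means of the Furstenberg set estimate of Ren and Wang \cite{RW}.

\begin{theorem}[\cite{CS}]\label{thm:CS}
Let $X,Y\subseteq\R^2$ be Borel sets of dimensions $s>0$ and $t$. If $X$ is not contained in a line, then
\[
\sup_{x\in X}\dim_H(\pi_xY)\ge\min\Big\{t,\frac{s+t}2,1\Big\}.
\]
\end{theorem}

Ren \cite{Ren} extended the theorem of Orponen, Shmerkin and Wang to $\R^n$, and higher-dimensional forms of Theorem \ref{thm:CS} have recently been obtained by Bright, Ren and Wang \cite{BRW} and in \cite{Pre}.

One expects a stronger conclusion when the centres are spread out in many directions. For orthogonal projections from $\R^{m+1}$ to $\R^m$, He's extension \cite{He} of Bourgain's projection theorem \cite{Bo} gives the exponent $\frac{m}{m+1}t+\eps$ under a non-concentration condition on the directions. Shmerkin \cite{Sh} proved nonlinear versions, including radial ones, also with a small unspecified gain $\eps$. Bright, Ren and Wang obtained a sharp Bourgain-type estimate for orthogonal projections \cite[Corollary 13]{BRW}. They left its radial analogue open \cite[Conjecture 65]{BRW}, under the following hypothesis on the centres.\footnote{Only excerpts of \cite{BRW} and \cite{Pre} were available to us. They include this hypothesis of Conjecture 65 but not the rest of its statement. We therefore pose the problem as that of finding the optimal bound, and \eqref{eq:noncop} is our own way of excluding the coplanar case. No result of these two preprints is used below.} We write $P^{(r)}$ for the closed $r$-neighbourhood of $P$.

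\begin{definition}
A Borel set $X\subseteq\R^n$ of positive dimension is \emph{$m$-spread} if for every $0<s'<\dim_H(X)$ there are a Borel probability measure $\mu$ on $X$ and constants $C,\kappa>0$ such that
\[
\mu(B(z,r))\le Cr^{s'}\qquad\text{and}\qquad\mu(P^{(r)})\le Cr^\kappa
\]
for all $z\in\R^n$, all $r>0$ and all affine $(m-1)$-planes $P$.
\end{definition}

Every Borel set of dimension $s>0$ is $\ceil{s}$-spread, so the range of interest is $s\le m$. For $1\le m\le n-1$, $0<s\le m$ and $0<t\le n$, put
\[
T_{n,m}(s,t)=\inf_{X,Y}\ \sup_{x\in X}\dim_H(\pi_xY).
\]
Here $X\subseteq\R^n$ is $m$-spread of dimension $s$, and $Y\subseteq\R^n$ is a Borel set of dimension $t$ such that
\begin{equation}\label{eq:noncop}
\dim_H(Y\setminus P)=t\quad\text{for every $m$-plane $P$ containing $X$.}
\end{equation}
If $X$ lies in no $m$-plane, then \eqref{eq:noncop} is vacuous and $Y$ is arbitrary. Our aim is to compute $T_{n,m}$. The answer is expressed through the following function.

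\begin{definition}
For $0<s\le m$ and $t\ge0$, let
\[
F_m(s,t)=t-\max\Big\{0,\ \frac{t-s}{m-\ceil{s}+2},\ \frac{t-\ceil{s}}{m-\ceil{s}+1}\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $1\le m\le n-1$, $0<s\le m$ and $0<t\le n$. Then
\[
T_{n,m}(s,t)=\max\{t-1,\ F_m(s,t)\}.
\]
\end{theorem}

The maximum equals $F_m(s,t)$ when $t\le m+1$, and $t-1$ when $t\ge m+1$. Some condition such as \eqref{eq:noncop} is necessary: if $Y$ is an $m$-plane containing $X$, then every $\pi_xY$ has dimension $m-1<F_m(s,m)$.

\begin{remark}
In the two extreme ranges of $s$ the formula reads
\begin{align*}
F_m(s,t)&=\min\Big\{t,\ \frac{mt+s}{m+1},\ \frac{(m-1)t+1}{m}\Big\}&&(0<s\le1),\\
F_m(s,t)&=\min\Big\{t,\ \frac{s+t}2,\ m\Big\}&&(m-1<s\le m).
\end{align*}
The second line is the bound of Cs\"ornyei--Stull type, for which we claim no novelty. Whenever $s\le m-1$ and $s<t<m+1$, we have $T_{n,m}(s,t)>T_{n,\ceil{s}}(s,t)$, so Theorem \ref{thm:main} improves on that bound. For instance, let $X\subseteq\R^3$ be $2$-spread, not contained in a plane, and of dimension $s\le1$. Then $\min\{t,(s+t)/2,1\}$ is replaced by $\min\{t,(2t+s)/3,(t+1)/2\}$.
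\end{remark}

\begin{remark}
If $X$ lies in a hyperplane and $Y$ lies outside it, a projective transformation turns the maps $\pi_x$ into orthogonal projections. This is the setting of \cite[Corollary 13]{BRW}, and our extremal examples are of this kind. The substance of Theorem \ref{thm:main} is that no other arrangement of the centres does worse.
\end{remark}

\section{Proof of upper bound}\label{sec:upper}

We first construct the examples showing that $T_{n,m}(s,t)\le\max\{t-1,F_m(s,t)\}$. They are variants of the lattice examples of Kaufman and Mattila \cite{KM}. Related constructions appear in \cite{CCLLMS} and \cite{BRW}.

For $0<\alpha\le1$, let $E_\alpha\subseteq[0,1]$ consist of the numbers with a binary expansion that vanishes at all positions in $\bigcup_j(\alpha j!,j!]$. The remaining positions have lower density $\alpha$. Hence the coin-tossing measure on $E_\alpha$ gives mass $O(r^{\alpha'})$ to intervals of length $r$, for each $\alpha'<\alpha$. Also, $E_\alpha$ lies within $2^{-j!}$ of $2^{-\lfloor\alpha j!\rfloor}\Z$ for every $j$. These two facts give $\dim_H(\prod_iE_{\alpha_i})=\sum_i\alpha_i$.

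Choose $\alpha_1,\dots,\alpha_m\in(0,1]$ with sum $s$, and let
\[
X=E_{\alpha_1}\times\dots\times E_{\alpha_m}\times\{0\}\subseteq P:=\R^m\times\{0\}.
\]
The unit normal of a hyperplane in $\R^m$ has a coordinate of size at least $m^{-1/2}$. Fubini's theorem for the product measure therefore shows that $X$ is $m$-spread. In particular, $P$ is the only $m$-plane containing $X$. There are three cases, and in each of them $Y$ is disjoint from $P$.

If $t\le s$, then $F_m(s,t)=t$, and any such Borel set $Y$ of dimension $t$ will do.

If $t\ge m+1$, take a nonempty compact $Z\subseteq S^{n-m-1}$ of dimension $t-m-1$, and let $Y=\R^m\times\{\lambda z:1\le\lambda\le2,\ z\in Z\}$. Then $\dim_H(Y)=t$. For $x\in P$, the set $\pi_xY$ lies in a smooth image of $\R^m\times Z$, so its dimension is at most $t-1$.

Finally, let $s<t<m+1$. There is a unique $e\in(0,1)$ such that
\begin{equation}\label{eq:e}
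t=e+\sum_{i=1}^m\beta_i,\qquad\text{where }\beta_i=\min\{\alpha_i+e,1\}.
\end{equation}
Working in $\R^{m+1}\subseteq\R^n$, put
\[
Y=\Big\{\frac{(y,1)}{1+y_0}:\ y_0\in E_e,\ y\in E_{\beta_1}\times\dots\times E_{\beta_m}\Big\}.
\]
This set has dimension $t$. Seen from $(x,0)\in X$, its points lie in the directions of the vectors $(y-y_0x-x,1)$. For every $j$, the number $y_i-y_0x_i$ is within $O(2^{-j!})$ of $2^{-\lfloor\beta_ij!\rfloor}\Z$. Hence $\dim_H(\pi_{(x,0)}Y)\le\sum\beta_i=t-e$.

Let $l=\ceil s$, and let $(\alpha_i)$ tend to the vector with $l-1$ entries equal to $1$, one entry equal to $s-l+1$, and $m-l$ zeros. In the limit, \eqref{eq:e} becomes
\[
t=\min\{s+(m-l+2)e,\ l+(m-l+1)e\}.
\]
Thus $t-e$ tends to $F_m(s,t)$.\qed

\section{Proof of lower bound}

The lower bound is first proved at a single scale, by induction on $m$. Projecting everything from one of the centres lowers $m$ by one. Once $m=\ceil s$, a random slice reduces the problem to the plane. The single-scale estimate fails if both sets are close to a common $m$-plane, which our hypotheses allow at infinitely many scales. The last step of the proof is to find scales at which this obstruction can be avoided.

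We work in projective space $\PP^n$, whose points are represented by unit vectors in $\R^{n+1}$, with metric $|x\wedge y|$. A $j$-plane is now a linear subspace $P$ of dimension $j+1$, and $P^{(r)}$ is the set of points whose unit vectors are within $r$ of $P$. Linear spans are denoted by $\spn{\,\cdot\,}$. For $y\ne x$, let $\pi_xy\in\PP(x^\perp)$ be the point given by the orthogonal projection of $y$ to $x^\perp$. The embedding $z\mapsto[z:1]$ of $\R^n$ preserves our hypotheses on bounded sets, and it preserves the dimensions of radial projections.

The scale $\delta$ runs through a sequence of dyadic numbers tending to $0$. Sets, measures, points and planes may depend on $\delta$, but dimensions and exponents are fixed. We write $A\la B$ if $A\le\delta^{-o(1)}B$, uniformly in all points, planes and radii involved, and $A\approx B$ if $A\la B\la A$. A measure $\xi$ is \emph{$a$-Frostman} if $\xi(B(z,r))\la r^a$ for all $z$ and all $r\ge\delta$.

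Throughout, $\mu$ and $\nu$ have mass at most $1$. The variables $x,x'$ are measured by $\mu$ and the variable $y$ by $\nu$, and $|A|$ denotes the resulting product measure of a set of tuples. A set is \emph{large} if $|A|\ga1$. It is \emph{negligible} if $|A|\le\delta^c$ for a fixed $c>0$ and all small $\delta$. A set which is not negligible is large along a subsequence. For a set $G$ of pairs $(x,y)$ of distinct points, with sections $G_x$ and $G^y$, put
\[
N(G)=\sup_x\cN_\delta(\pi_xG_x),
\]
where $\cN_\delta$ is the $\delta$-covering number.

\begin{definition}
Let $n\ge m+1$. A triple $(\mu,\nu,G)$ in $\PP^n$ is an \emph{$(m,s,t)$-configuration} if $G$ is a large set of pairs of distinct points and the following hold.
\begin{itemize}
\item[(C1)] $\mu$ is $s$-Frostman and $\nu$ is $t$-Frostman.
\item[(C2)] For some fixed $\kappa>0$, we have $\mu(P^{(r)})\la r^\kappa$ for all $(m-1)$-planes $P$ and $r\ge\delta$.
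\item[(C3)] For each fixed $\lambda>0$ and every choice of $m$-planes $P$, the set of $(x,y)\in G$ with $x,y\in P^{(\delta^\lambda)}$ is negligible.
\end{itemize}
An exponent $u\ge0$ is \emph{valid} for $(m,s,t)$ if $N(G)\ga\delta^{-u}$ for every $(m,s,t)$-configuration.
\end{definition}

\begin{remark}
We allow $\mu$ and $\nu$ to live on standard Borel spaces equipped with Borel maps to $\PP^n$, which are suppressed from the notation. To project a configuration is then to compose these maps with the projection, so non-injectivity causes no difficulty. All sets that occur are universally measurable.
\end{remark}

\begin{theorem}\label{thm:single}
For $0<s\le m$ and $t\ge0$, the exponent $F_m(s,t)$ is valid for $(m,s,t)$.
\end{theorem}

The proof of the lower bound rests on four lemmas. The first two are used when $m=\ceil s$. Lemma \ref{lem:slice} is a single-scale, radial form of the reduction to the plane by generic projection and slicing that Cholak, Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull \cite{CCLLMS} used for orthogonal projections. Lemma \ref{lem:base} is in the spirit of \cite{Or}.

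\begin{lemma}\label{lem:slice}
Let $l\ge1$ be an integer, $l-1<\sigma\le l$ and $t>l-1$. Suppose that $\mu$ is $\sigma$-Frostman, $\nu$ is $t$-Frostman, $G$ is large, and $\pi_y(\mu|_{G^y})$ is $\sigma$-Frostman for all $y$. Then
\[
N(G)\ga\delta^{-\min\{t,(\sigma+t)/2,l\}}.
\]
\end{lemma}

\begin{lemma}\label{lem:base}
For $0<s\le1$, the exponent $s/20$ is valid for $(1,s,s)$.
\end{lemma}

The third lemma is the inductive step. Like the induction in \cite{He}, it compares two projections with their common quotient.

\begin{lemma}\label{lem:step}
Let $m\ge2$ and assume Theorem \ref{thm:single} for $m-1$. Suppose that $\mu,\nu$ satisfy {\rm(C1)} and {\rm(C2)}, and that $\pi_x(\nu|_{G_x})$ is $u$-Frostman for all $x$. Let $\Gamma$ be a large set of triples $(x',x,y)$ with $(x',y),(x,y)\in G$, such that
\begin{itemize}
\item[$(*)$] for each fixed $\lambda>0$ and every choice of points $x'$ and $m$-planes $P\ni x'$, the set of pairs $(x,y)$ with $(x',x,y)\in\Gamma$ and $x,y\in P^{(\delta^\lambda)}$ is negligible.
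\end{itemize}
Then $N(G)^2\ga\delta^{-t-F_{m-1}(s',u)}$, where $s'=\min\{s,m-1\}$.
\end{lemma}

The fourth lemma selects the scales. In it the measures do not depend on $\delta$.

\begin{lemma}\label{lem:scales}
Let $\mu,\nu$ be probability measures on $\PP^n$. Suppose that $\nu(B(z,r))\lesssim r^t$ for all balls, that $\mu(P^{(r)})\lesssim r^\kappa$ for all $(m-1)$-planes and some $\kappa>0$, and that $\mu$ vanishes on every $m$-plane. Let $c>0$ and $\delta_{j+1}\le\delta_j^{1+c}<1$. Let $G_j$ be Borel sets of pairs of distinct points such that
\[
|\limsup_jG_j|>0\qquad\text{and}\qquad\sup_x\cN_{\delta_j}(\pi_x(G_j)_x)\lesssim\delta_j^{-v}
\]
for some $0\le v<t$. Then, along a subsequence of the scales $\delta=\delta_j$, there are $\theta\ga1$ and sets $Y_j$ with $\nu(Y_j)\ga1$ such that
\[
\mu(G_j^y\setminus P^{(\theta)})\ge\theta\qquad\text{for all $y\in Y_j$ and all $m$-planes $P\ni y$.}
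\]
\end{lemma}

We collect some tools, then prove the four lemmas, and then deduce Theorem \ref{thm:single} and the lower bound.

\subsection{Incidence and refinement results}

A nonempty finite family of dyadic $\delta$-squares is a \emph{$(\delta,a,K)$-set} if every ball of radius $r\ge\delta$ meets at most a proportion $Kr^a$ of them. A \emph{dyadic $\delta$-tube} is the union of the lines whose slope and intercept lie in a given dyadic $\delta$-square of $[-1,1)\times\R$. We identify the tube with that square. The following is the only deep result that we use.

\begin{theorem}[{\cite[Theorem 4.1]{RW}}]\label{thm:RW}
Let $a\in(0,1]$, $b\in(0,2]$ and $\eps>0$. There is $\eta>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a $(\delta,b,\delta^{-\eta})$-set of squares in $[0,1)^2$. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\delta,a,\delta^{-\eta})$-set of tubes meeting $p$, with $\#\mathcal T(p)\sim M$. Then
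\[
\#\bigcup_{p\in\mathcal P}\mathcal T(p)\gtrsim M\delta^{-\min\{b,(a+b)/2,1\}+\eps}.
\]
\end{theorem}

We will often need the following geometric fact.

\begin{lemma}\label{lem:geom}
Let $V,W$ be subspaces, and suppose that $W$ contains a unit vector at distance at least $\theta$ from $V$. Then there is a subspace $W'\subset W$ of codimension one such that $V^{(r)}\cap W^{(r)}\subseteq (W')^{(3r/\theta)}$ for all $r$.
\end{lemma}

\begin{proof}
Choose unit vectors $w\in W$ and $\zeta\perp V$ with $|\zeta\cdot w|\ge\theta$, and let $W'=W\cap\zeta^\perp$. If $z\in V^{(r)}\cap W^{(r)}$, its orthogonal projection $z'$ to $W$ satisfies $|\zeta\cdot z'|\le2r$. Moving $z'$ by at most $2r/\theta$ along $w$ brings it into $W'$.
\end{proof}

A valid exponent gives information at all intermediate scales.

\begin{lemma}\label{lem:refine}
Let $u$ be valid for $(m,s,t)$, let $(\mu,\nu,G)$ be an $(m,s,t)$-configuration, and let $\theta\ga1$. Then there is $G'\subseteq G$ with $|G\setminus G'|\le\theta$ such that $\pi_x(\nu|_{G'_x})$ is $u$-Frostman for all $x$.
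\end{lemma}

\begin{proof}
Fix integers $1\le i\le K$ and a dyadic $r\sim\delta^{i/K}$. Let $B_{i,K}$ consist of the $(x,y)\in G$ for which $\pi_x(\nu|_{G_x})$ gives mass at least $\delta^{-1/K}r^u$ to $B(\pi_xy,r)$. Then $\cN_r(\pi_x(B_{i,K})_x)\lesssim\delta^{1/K}r^{-u}$ for all $x$. If $B_{i,K}$ were large along a subsequence, then $(\mu,\nu,B_{i,K})$ would be a configuration at scale $r$, contradicting the validity of $u$. So $B_{i,K}$ is negligible.

Now let $K$ tend to infinity so slowly that $\sum_i|B_{i,K}|\le\theta$, and remove these sets from $G$. The Frostman bound then holds at all radii, with a loss of $\delta^{-O(1/K)}$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:slice}--\ref{lem:scales}}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
Write $N=N(G)$ and $k=l-1$. We may assume that $t\le l+1$, since this does not change the minimum. As $\nu$ is $t$-Frostman, we may also pass to a large subset of $G$ on which $|x\wedge y|\ga1$.

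\medskip
\noindent\textbf{Step 1: A random slice.}
Let $g:\R^{n+1}\to\R^3$ and $h:\R^{n+1}\to\R^k$ be independent matrices with independent standard Gaussian entries. Let $S=\{z:|hz|\le\delta\}$, and for a measure $\xi$ put $\xi_h=\delta^{-k}\xi|_S$. When $k=0$, this means $\xi_h=\xi$.

Let $V$ be a subspace of dimension $i\in\{1,2\}$, and condition on $g|_V$ and $h|_V$. If $\dist(z,V)=\rho$, the events $z\in S$ and $\dist(gz,gV)\le r$ are independent. Their probabilities are $\lesssim\min\{1,\delta/\rho\}^k$ and $\lesssim\min\{1,r/\rho\}^{3-i}$. Suppose that $\xi(V^{(\rho)})\la\rho^a$ for $\rho\ge\delta$, where $k\le a\le k+3-i$, and define
\[
W(\xi,V,a)=\xi_h(\PP^n)+\sum_{r\in[\delta,1]\text{ dyadic}}r^{k-a}\,\xi_h\{z:\dist(gz,gV)\le r\}.
\]
Summing over dyadic $\rho\in[\delta,1]$, we have $\sum_\rho\rho^{a-k}\min\{1,r/\rho\}^{3-i}\la r^{a-k}$. Hence
\begin{equation}\label{eq:W}
\E\big[W(\xi,V,a)\ \big|\ g|_V,\,h|_V\big]\la1.
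\end{equation}
This applies, for $(x,y)\in G$, to
\[
W_1=W(\mu|_{G^y},\spn{x,y},\sigma),\qquad W_2=W(\nu,\spn y,t),\qquad W_3=W(\mu,\spn x,\sigma).
\]
For $W_1$ we use that $\dist(z,\spn{x,y})=|z\wedge y|\,|\pi_yz\wedge\pi_yx|$, and that $|z\wedge y|\ga1$ for $z\in G^y$.

Let $\pm e(x,y)$ be the unit vectors in $\spn{x,y}\cap x^\perp$. For fixed $x$, these vectors with $y\in G_x$ meet $O(N)$ dyadic $\delta$-cubes of $\R^{n+1}$. If $x,y\in S$, then $|he(x,y)|\le2\delta/|x\wedge y|$. So there is a deterministic $\Delta\approx\delta$ with this property: if $(x,y)\in G$, $x,y\in S$ and $\|h\|\le\log(1/\delta)$, then the centre $q$ of the cube containing $e(x,y)$ satisfies $|hq|\le\Delta$. Let $K(x)$ be the number of the $O(N)$ cubes whose centre satisfies this inequality. The centres are at distance $\gtrsim1$ from $\spn x$, so
\begin{equation}\label{eq:K}
\E[K(x)\mid hx]\la\delta^kN.
\end{equation}

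Let $\Lambda=\E[\mu_h\times\nu_h]$, regarded as a measure on quadruples $(g,h,x,y)$ with $(x,y)\in G$. For each such pair, the event $x,y\in S$ has probability $\approx\delta^{2k}$. Hence $\Lambda$ has mass $\approx1$. We shrink the set of quadruples three times by Markov's inequality, each time keeping $\Lambda$-mass $\ga1$.
\begin{itemize}
\item By \eqref{eq:W}, $\int W_1\,d\Lambda\la1$, so we may assume that $W_1\la1$. By the Gaussian tail bound, we may assume that $\|g\|,\|h\|\le\log(1/\delta)$. We may also assume that $|gx\wedge gy|\ga1$, because $|gx\wedge gy|\le\tau|x\wedge y|$ has probability $O(\tau)$ and $g$ is independent of $h$.
\item Since $\mu_h(G^y)\le W_1$, the integral of $W_2$ over the remaining set is $\la\E\int W_2\,d\nu_h\la1$. So we may assume that $W_2\la1$.
\item Since $\nu_h(\PP^n)\le W_2$, the integral of $W_3+K(x)/(\delta^kN)$ over the remaining set is $\la$ its integral against $\E[\mu_h]$. This is $\la1$ by \eqref{eq:W} and \eqref{eq:K}. So we may assume that $W_3\la1$ and $K(x)\la\delta^kN$.
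\end{itemize}
Fix $g,h$ such that the set $G'$ of remaining pairs has $(\mu_h\times\nu_h)(G')\ga1$. Both $\mu_h$ and $\nu_h$ have mass $\la1$.

For $(x,y)\in G'$, consider the point $[gy]\in\PP^2$ and the line $g\spn{x,y}$ through it. After rotating $\R^3$ and keeping a fixed proportion of $G'$, we may assume that in the standard affine chart the point lies in $[0,1)^2$ and the line has slope in $[-1,1)$. Let $p(y)$ and $T(x,y)$ be the corresponding dyadic $\delta$-square and $\delta$-tube. Since $\|g\|\la1$ and $|gx\wedge gy|\ga1$, the bounds on $W_2$, $W_1$ and $K(x)$ give the following for $r\ge\delta$.
\begin{itemize}
\item[(i)] If $(x,y)\in G'$, the points $z$ with $[gz]$ within $r$ of $[gy]$ have $\nu_h$-mass $\la r^{t-k}$.
\item[(ii)] For each $y$, the $x\in (G')^y$ for which the slope of $T(x,y)$ lies in a given interval of length $r$ have $\mu_h$-mass $\la r^{\sigma-k}$.
\item[(iii)] For each $x$, the tube $T(x,y)$ takes $\la\delta^kN$ values as $y$ ranges over $G'_x$.
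\end{itemize}

\medskip
\noindent\textbf{Step 2: Counting in the plane.}
Let $\nu_h(p)$ be the mass of $\{y:[gy]\in p\}$. Let $w(p,T)$ be the $\mu_h\times\nu_h$-mass of the pairs in $G'$ with square $p$ and tube $T$. Only $O(\delta^{-4})$ pairs $(p,T)$ occur, so those with $w(p,T)<\delta^5$ can be ignored. By dyadic pigeonholing, there are $\alpha,\beta>0$ and a set $\mathcal I$ of pairs $(p,T)$ such that
\[
\nu_h(p)\sim\alpha,\qquad w(p,T)\sim\alpha\beta,\qquad\#\mathcal I\approx(\alpha\beta)^{-1}.
\]
There are $\la1/\alpha$ squares in $\mathcal I$, and each is paired with $\la1/\beta$ tubes.

By (iii) and Fubini's theorem, the tubes paired with at most $J$ squares carry total weight $\la\delta^kNJ\alpha$. For a suitable $J\approx(\alpha\delta^kN)^{-1}$, we can therefore delete these tubes and keep half of $\mathcal I$. The number of remaining tubes is at most $\#\mathcal I/J\la\delta^kN/\beta$.

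Pigeonholing again gives a family $\mathcal P$ of $\approx1/\alpha$ squares and a number $M\approx1/\beta$ such that each $p\in\mathcal P$ is paired with a family $\mathcal T(p)$ of $\sim M$ remaining tubes. By (i), $\mathcal P$ is a $(\delta,t-k,\delta^{-o(1)})$-set. Integrating (ii) over the $y$ with $p(y)=p$ shows that $\mathcal T(p)$ is a $(\delta,\sigma-k,\delta^{-o(1)})$-set. Theorem \ref{thm:RW} now yields
\[
\delta^kNM\ga M\delta^{-\min\{t-k,\,(\sigma+t)/2-k,\,1\}},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:base}]
Let $c=s/20$, and suppose that a $(1,s,s)$-configuration has $N(G)\le\delta^{-c}$ along a subsequence. Call a line $\ell$ heavy if $\nu(\ell^{(2\delta)})\ge\delta^{2c}$. The pairs in $G$ whose line $\spn{x,y}$ is not heavy have measure at most $N(G)\delta^{2c}\le\delta^c$. We discard them.

Give the space of lines the Hausdorff metric, and let $\mathcal L$ be a maximal $\delta^{1/2}$-separated family of heavy lines. By Lemma \ref{lem:geom}, the $2\delta$-neighbourhoods of two members overlap in $\nu$-mass $\la\delta^{s/2}=\delta^{10c}$. If $\mathcal L$ had $\ceil{2\delta^{-2c}}$ members, their neighbourhoods would cover mass at least $2-\delta^{6c-o(1)}>1$. Hence $\#\mathcal L\lesssim\delta^{-2c}$.

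Put $r=\delta^{1/2}$. For each $(x,y)\in G$, there is $\ell\in\mathcal L$ with $x,y\in\ell^{(r)}$. Consider the points lying in the $r$-neighbourhoods of two members of $\mathcal L$ at distance at least $\delta^{1/4}$. By Lemma \ref{lem:geom}, they have $\mu$-mass and $\nu$-mass $\la\delta^{-4c}\delta^{s/4}=\delta^c$. We discard all pairs involving such a point.

By the Cauchy--Schwarz inequality, there is $y_0$ such that $\{(x,y)\in G:(x,y_0)\in G\}$ is large. Fix $\ell_0\in\mathcal L$ with $y_0\in\ell_0^{(r)}$. For a pair in this set, the member of $\mathcal L$ associated with $(x,y_0)$ is within $\delta^{1/4}$ of both $\ell_0$ and the member associated with $(x,y)$. So $x$ and $y$ are within $O(\delta^{1/4})$ of $\ell_0$. This contradicts (C3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Since $m\ge2$, condition (C2) applies to points and lines. We may therefore assume that $|x'\wedge x\wedge y|\ga1$ on $\Gamma$.

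Let $D$ be the set of all pairs $(x',x)$ of distinct points. Then $(\mu,\mu,D)$ is an $(m-1,s',s')$-configuration, its condition (C3) being a consequence of our (C2). As $F_{m-1}(s',s')=s'$, Lemma \ref{lem:refine} gives $D'\subseteq D$ with $|D\setminus D'|\le|\Gamma|/2$ such that $\pi_{x'}(\mu|_{D'_{x'}})$ is $s'$-Frostman for all $x'$. Fix $x'$ such that
\[
G^*=\{(x,y):(x',x,y)\in\Gamma,\ x\in D'_{x'}\}
\]
is large.

Project the triple $(\mu|_{D'_{x'}},\nu|_{G_{x'}},G^*)$ by $\pi_{x'}$. For a plane $Q\subseteq x'^\perp$, the preimage of $Q^{(r)}$ lies in $\spn{x',Q}^{(r)}$. Thus (C2) and $(*)$ show that the projected triple is an $(m-1,s',u)$-configuration. Put $v=F_{m-1}(s',u)$, apply Lemma \ref{lem:refine} to this configuration, and fix an $x$ with a large section. We obtain a large set $E\subseteq G^*_x\subseteq G_x\cap G_{x'}$ such that the projection of $\nu|_E$ to $\PP(\spn{x,x'}^\perp)$ is $v$-Frostman.

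Represent each $y\in E$ by a vector $\alpha x+\beta x'+\omega$, where $\omega$ is a unit vector orthogonal to $x$ and $x'$. Since $|x'\wedge x\wedge y|\ga1$, we have $|\alpha|,|\beta|\la1$. For the same reason, knowing $\pi_xy$ to precision $\delta$ determines $\pm(\beta,\omega)$ to precision $\la\delta$, and likewise $\pi_{x'}y$ determines $\pm(\alpha,\omega)$.

For a dyadic $\delta$-cube $q$, let $E_q$ be the part of $E$ on which $\omega\in q$. Let $A_q$ and $B_q$ be the numbers of dyadic $\delta$-intervals met by $\alpha$ and by $\beta$ on $E_q$. By the previous paragraph,
\[
\sum_qA_q\la N(G)\qquad\text{and}\qquad\sum_qB_q\la N(G).
\]
The set $E_q$ is covered by $O(A_qB_q)$ balls of radius $\delta$, so $\nu(E_q)\la\delta^tA_qB_q$. We also have $\nu(E_q)\la\delta^v$. Taking the geometric mean and using the Cauchy--Schwarz inequality, we get
\[
1\la\nu(E)\la\delta^{(t+v)/2}\sum_q(A_qB_q)^{1/2}\la\delta^{(t+v)/2}N(G).\qedhere
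\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scales}]
For $\eta>0$, let $Y_j(\eta)$ be the set of $y$ for which the conclusion holds with $\theta=\delta_j^\eta$. We show that $\sum_j\nu(Y_j(\eta))=\infty$ for every small $\eta$. Then $\nu(Y_j(\eta))\ge j^{-2}$ for infinitely many $j$. Since $j^{-2}=\delta_j^{o(1)}$, a diagonal choice with $\eta\to0$ proves the lemma.

Call an $m$-plane $P$ \emph{$j$-heavy} if $\mu(P^{(\delta_j)})\ge\delta_j^\eta$. Let $B_j$ be the set of $(x,y)\in G_j$ for which there is a $j$-heavy plane $P\ni y$ with $\dist(x,P)>\delta_j^\eta$.

\medskip
\noindent\textbf{Step 1: If $\eta$ is small, then $\sum_j|B_j|<\infty$.}
Write $\delta=\delta_j$, with $j$ large. The constants in $O(\eta)$ depend only on $m,\kappa,t$. Let $(x,y)\in B_j$, with plane $P$. Choose $z_0,\dots,z_m\in P^{(\delta)}$ successively, each at distance at least $\delta^{2\eta/\kappa}$ from the span of the previous ones. At each step the admissible points have $\mu$-mass at least $\delta^\eta/2$. The span $Z$ of such a tuple is an $m$-plane within $\delta^{1-O(\eta)}$ of $P$. So, for a set of tuples of $\mu^{m+1}$-measure at least $\delta^{O(\eta)}$,
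\begin{equation}\label{eq:Z}
\dist(y,Z)\le\delta^{1-O(\eta)}\qquad\text{and}\qquad\dist(x,Z)\ge\delta^\eta/2.
\end{equation}

Now fix $x$ and $Z$ instead. The set $(G_j)_x$ is covered by the $\delta$-neighbourhoods of $O(\delta^{-v})$ lines through $x$. By Lemma \ref{lem:geom}, the points $y$ in one such neighbourhood that satisfy \eqref{eq:Z} lie in a ball of radius $\delta^{1-O(\eta)}$. Fubini's theorem gives $|B_j|\lesssim\delta_j^{t-v-O(\eta)}$, which is summable for small $\eta$.

\medskip
\noindent\textbf{Step 2: Comparing different scales.}
Fix such an $\eta$, and suppose that $\sum_j\nu(Y_j(\eta))<\infty$. By the Borel--Cantelli lemma and Fubini's theorem, there is a point $y$ which lies in only finitely many $Y_j(\eta)$ and satisfies
\[
\sum_j\mu(B_j^y)<\infty\qquad\text{and}\qquad\mu(\limsup_jG_j^y)>0.
\]
For large $j$, choose an $m$-plane $P_j\ni y$ with $\mu\big(G_j^y\setminus P_j^{(\delta_j^\eta)}\big)<\delta_j^\eta$, and put
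\[
A_j=\big(G_j^y\cap P_j^{(\delta_j^\eta)}\big)\setminus B_j^y.
\]
Then $\mu(\limsup A_j)>0$. Restrict $j$ to a suitable residue class modulo a large integer and relabel. In this way we keep $\mu(\limsup A_j)>0$ and arrange that $\delta_{j+1}^\eta\le\delta_j$. By the definition of $B_j$,
\begin{equation}\label{eq:heavy}
A_j\subseteq P^{(\delta_j^\eta)}\quad\text{for every $j$-heavy plane $P\ni y$.}
\end{equation}

Let $J\le j_0$ be large and put $P=P_{j_0}$. Let $j_1$ be the largest index $j\in[J,j_0)$ for which $P$ is not $j$-heavy. By \eqref{eq:heavy} and the definition of $A_{j_0}$,
\[
A_j\subseteq P^{(\delta_j^\eta)}\subseteq P^{(\delta_{j_1})}\qquad\text{for }j_1<j\le j_0.
\]
The last set has $\mu$-mass less than $\delta_{j_1}^\eta$, by the choice of $j_1$. Repeat this with $j_1$ in place of $j_0$, and continue until no such index exists. At that point all remaining $A_j$ with $j\ge J$ lie in the $\delta_J^\eta$-neighbourhood of a single $m$-plane. Letting $j_0\to\infty$, we obtain
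\[
\mu\Big(\bigcup_{j\ge J}A_j\Big)\le\sum_{j\ge J}\delta_j^\eta+\sup_P\mu\big(P^{(\delta_J^\eta)}\big).
\]
The space of $m$-planes is compact and $\mu$ vanishes on each of them, so the right side tends to $0$ as $J\to\infty$. This contradicts $\mu(\limsup A_j)>0$.
\end{proof}

\subsection{Proof of lower bound at a single scale}

We prove Theorem \ref{thm:single} by induction on $m$. We will use the implication
\begin{equation}\label{eq:algebra}
s\le m-1\ \text{ and }\ 2u\ge t+F_{m-1}(s,u)\quad\Longrightarrow\quad u\ge F_m(s,t).
\end{equation}
To check it, put $e=t-u$ and $l=\ceil s$. The hypothesis says that
\[
e\le\max\Big\{0,\ \frac{t-e-s}{m-l+1},\ \frac{t-e-l}{m-l}\Big\},
\]
and solving each of the three alternatives for $e$ gives the conclusion.

The case $t=0$ is trivial. If $0<t<s$, we may replace $s$ by $t$, because $F_m(s,t)=F_m(t,t)=t$. So assume that $t\ge s$, and let $U(t)$ be the largest exponent in $[0,t]$ that is valid for $(m,s,t)$. It exists because $0$ is valid and limits of valid exponents are valid.

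Suppose that $m\ge2$, and take any $(m,s,t)$-configuration. By Lemma \ref{lem:refine}, we may pass to a large subset of $G$ for which $\pi_x(\nu|_{G_x})$ is $U(t)$-Frostman. The set $\Gamma$ of all triples with $(x',y),(x,y)\in G$ is large by the Cauchy--Schwarz inequality, and it satisfies $(*)$ by (C3). Lemma \ref{lem:step} therefore gives
\begin{equation}\label{eq:rec}
2U(t)\ge t+F_{m-1}\big(\min\{s,m-1\},U(t)\big).
\end{equation}

\medskip
\noindent\textbf{Case 1:} Assume that $s\le m-1$. Then \eqref{eq:rec} and \eqref{eq:algebra} give $U(t)\ge F_m(s,t)$.

\medskip
\noindent\textbf{Case 2:} Assume that $m-1<s\le m$. This includes the base case $m=1$. We bootstrap by exchanging the two measures, as in \cite{OSW} and \cite{CS}. Put $\sigma=U(s)$.

We first claim that $\sigma>m-1$. For $m=1$, this is Lemma \ref{lem:base}. For $m\ge2$, inequality \eqref{eq:rec} reads $2\sigma\ge s+\min\{\sigma,m-1\}$, which is impossible if $\sigma\le m-1$.

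Let $(\mu,\nu,G)$ be an $(m,s,t)$-configuration. Since $t\ge s>m-1$, the measure $\nu$ is $s$-Frostman and satisfies (C2) with $\kappa=s-m+1$. Exchanging $\mu$ and $\nu$ therefore gives an $(m,s,s)$-configuration. By Lemma \ref{lem:refine}, we may assume that $\pi_y(\mu|_{G^y})$ is $\sigma$-Frostman for all $y$. Lemma \ref{lem:slice} with $l=m$ now shows that
\[
U(t)\ge\min\Big\{t,\frac{\sigma+t}2,m\Big\}\qquad\text{for all }t\ge s.
\]
Taking $t=s$ gives $\sigma\ge(\sigma+s)/2$, so $\sigma=s$. The right side is then $F_m(s,t)$.\qed

\subsection{Proof of lower bound for Hausdorff dimension}

Let $X,Y$ be as in the definition of $T_{n,m}$. In polar coordinates about $x$, the set $Y\setminus\{x\}$ lies in $\pi_xY\times(0,\infty)$. So $\dim_H(\pi_xY)\ge\dim_H(Y)-1$ for every $x$, and it remains to prove the bound $F_m$.

The function $F_m$ is continuous from the left in its two variables. We therefore let $s$ and $t$ now denote arbitrary positive numbers below $\dim_H(X)$ and $\dim_H(Y)$, and look for $x\in X$ with $\dim_H(\pi_xY)\ge F_m(s,t)$. As before, we may assume that $s\le t$.

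Choose compactly supported probability measures $\mu$ on $X$ and $\nu$ on $Y$ with
\[
\mu(B(z,r))\lesssim r^s,\qquad\nu(B(z,r))\lesssim r^t,\qquad\mu(P^{(r)})\lesssim r^\kappa\ \text{ for all $(m-1)$-planes }P.
\]
Suppose that $\mu(P_0)>0$ for an $m$-plane $P_0$. If $\dim_H(Y\setminus P_0)<\dim_H(Y)$, then \eqref{eq:noncop} provides a point $x\in X\setminus P_0$. The map $\pi_x$ is locally bi-Lipschitz on $P_0$, so $\dim_H(\pi_xY)=\dim_H(Y)$ and we are done. Otherwise we restrict $\mu$ to $P_0$, normalize it, and choose $\nu$ on a compact subset of $Y\setminus P_0$. After passing to $\PP^n$, we may thus assume one of the following:
\begin{itemize}
\item[(a)] $\mu$ is supported on an $m$-plane $P_0$ disjoint from the support of $\nu$;
\item[(b)] $\mu$ vanishes on every $m$-plane.
\end{itemize}

Let $u$ be the essential infimum, with respect to $\mu\times\nu$, of
\[
d(x,y)=\liminf_{r\to0}\frac{\log\,(\pi_x\nu)(B(\pi_xy,r))}{\log r}.
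\]
By the mass distribution principle, $\dim_H(\pi_xY)\ge u$ for $\mu$-almost every $x$. So it suffices to show that $u\ge F_m(s,t)$, and we may assume that $u<t$.

Fix $0<\eps<t-u$ and put $u_-=\max\{u-\eps,0\}$. There are a constant $C$ and a Borel set $H$ of pairs of distinct points, with $|H|>0$, on which
\begin{equation}\label{eq:H}
d(x,y)<u+\eps/2\qquad\text{and}\qquad(\pi_x\nu)(B(\pi_xy,r))\le Cr^{u_-}\ \text{ for all }r>0.
\end{equation}
Choose $b>1$ with $b(u+\eps/2)<u+\eps$. For large $j$, let $\delta_j=2^{-\lfloor b^j\rfloor}$ and
\[
G_j=\{(x,y)\in H:(\pi_x\nu)(B(\pi_xy,\delta_j))\ge\delta_j^{u+\eps}\}.
\]
Then $\limsup G_j=H$, and $N(G_j)\lesssim\delta_j^{-u-\eps}$ at scale $\delta_j$. We claim that at least one of the following holds:
\begin{gather}
u+\eps\ge F_m(s,t),\label{eq:alt1}\\
s\le m-1\quad\text{and}\quad2(u+\eps)\ge t+F_{m-1}(s,u_-).\label{eq:alt2}
\end{gather}
By Theorem \ref{thm:single}, \eqref{eq:alt1} follows as soon as, along a subsequence, $G_j$ has a large subset satisfying (C3).

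Suppose first that (a) holds. By the Borel--Cantelli lemma, $|G_j|\ge j^{-2}$ along a subsequence, so $G_j$ is large there. Let $P$ be an $m$-plane such that $P^{(\delta^\lambda)}$ meets the support of $\nu$. Then $P$ has a point at distance $\gtrsim1$ from $P_0$, and Lemma \ref{lem:geom} gives $\mu(P^{(\delta^\lambda)})\lesssim\delta^{\lambda\kappa}$. Thus (C3) holds, and so does \eqref{eq:alt1}.

Now suppose that (b) holds. Apply Lemma \ref{lem:scales} with $v=u+\eps$. Along the resulting subsequence, the set $G=\{(x,y)\in G_j:y\in Y_j\}$ is large. If it satisfies (C3), we again have \eqref{eq:alt1}. Otherwise, along a further subsequence, there are $m$-planes $P$ and a fixed $\lambda>0$ such that
\[
G'=\{(x,y)\in G:x,y\in P^{(\delta^\lambda)}\}
\]
is large. Each $y\in Y_j\cap P^{(\delta^\lambda)}$ lies on an $m$-plane within $O(\delta^\lambda)$ of $P$. Since $\theta\ga1$, Lemma \ref{lem:scales} gives $\mu(G^y\setminus P^{(\theta/2)})\ge\theta$ for these $y$. Hence the sets
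\begin{align*}
G''&=\{(x',y)\in G:\ y\in P^{(\delta^\lambda)},\ x'\notin P^{(\theta/2)}\},\\
\Gamma&=\{(x',x,y):\ (x,y)\in G',\ (x',y)\in G''\}
\end{align*}
are both large. Moreover, let $\lambda'>0$ be fixed, and let $Q$ be an $m$-plane such that $Q^{(\delta^{\lambda'})}$ contains a point $x'\notin P^{(\theta/2)}$. By Lemma \ref{lem:geom},
\begin{equation}\label{eq:PQ}
P^{(\delta^\lambda)}\cap Q^{(\delta^{\lambda'})}\ \text{ lies within }\delta^{\min\{\lambda,\lambda'\}-o(1)}\text{ of an $(m-1)$-plane.}
\end{equation}

\medskip
\noindent\textbf{Case 1:} Assume that $s\le m-1$. The set in \eqref{eq:PQ} has negligible $\mu$-mass, so $\Gamma$ satisfies $(*)$. By \eqref{eq:H}, the measures $\pi_x(\nu|_{G_x})$ are $u_-$-Frostman. Lemma \ref{lem:step} now gives \eqref{eq:alt2}.

\medskip
\noindent\textbf{Case 2:} Assume that $s>m-1$. Then $t>m-1$, so the set in \eqref{eq:PQ} has negligible $\nu$-mass. Hence $G''$ satisfies (C3), and \eqref{eq:alt1} holds.

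\medskip
This proves the claim. One of the two alternatives holds for arbitrarily small $\eps$. Letting $\eps\to0$, and using \eqref{eq:algebra} for the second alternative, we obtain $u\ge F_m(s,t)$. Together with Section \ref{sec:upper}, this proves Theorem \ref{thm:main}.\qed

\end{document}
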